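\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dom}{\mathsf{D}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathbf{h}}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\EVI}{\mathrm{EVI}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The Trotter product formula in complete metric spaces]
{The Trotter product formula for gradient flows in arbitrary complete metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the splitting scheme for a finite sum of functionals converges in any complete metric space, provided that the resolvent of each summand satisfies the discrete evolution variational inequality. No compactness, curvature bound or compatibility estimate is needed. This removes the main hypothesis from a theorem of Cl\'ement and Maas. We also prove the product formula for semigroups, and give applications in Wasserstein spaces.
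\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Kato and Masuda \cite{KM} proved that in a Hilbert space the gradient flow of a sum of convex lower semicontinuous (lsc) functionals is the limit of alternating steps for the summands, as soon as the sum is not identically $+\infty$. The evolution variational inequality (EVI) of Ambrosio, Gigli and Savar\'e \cite{AGS} allows one to ask whether the same is true in a metric space.

Cl\'ement and Maas \cite{CM} proved such a formula for two functionals $\phi^1,\phi^2$ under three assumptions. The first, $(A_1)$, is a discrete EVI for each resolvent. The second, $(A_2)$, relates the domains and makes the scheme well defined. The third, $(A_3)$, bounds the total increase of $\phi^1$ during the steps for $\phi^2$, uniformly in the discretisation. It has no counterpart in \cite{KM}, and in the applications to Fokker--Planck equations in \cite{CM} it is verified for potentials with bounded Hessian. Stojkovi\'c \cite{Sto} and Ba\v{c}\'ak \cite{Bac} obtained the formula without such a bound in Hadamard spaces, using their geometry. Ohta and P\'alfia \cite{OP} treated pairs of semi-convex functionals on CAT(1) and related spaces. See also \cite{Tan} for a formula of Chernoff type.

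In this paper we prove that the discrete EVI alone suffices, in every complete metric space. The result covers any finite number of semi-convex functionals, variable time steps, and initial data of infinite energy. The existence of a gradient flow for the sum is part of the conclusion.

\medskip

We now fix the setting. Let $(X,d)$ be a complete metric space, let $\phi^1,\dots,\phi^N : X\to\R\cup\{+\infty\}$ be lsc, and let $\lambda_1,\dots,\lambda_N\in\R$. We put
\[
 \phi:=\phi^1+\dots+\phi^N,\qquad \lambda:=\lambda_1+\dots+\lambda_N,
\]
and we always assume that $\Dom(\phi):=\{\phi<\infty\}$ is nonempty.

An \emph{$\EVI_\lambda$ solution} for $\phi$ is a continuous curve $u:[0,\infty)\to X$ such that $\phi\circ u\in L^1_{\rm loc}([0,\infty))$ and
\begin{equation}\label{eq:EVI}
 d^2(u(b),z)-d^2(u(a),z)+\int_a^b\big(\lambda d^2(u(t),z)+2\phi(u(t))\big)\,dt\le 2(b-a)\phi(z)
\end{equation}
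for all $0\le a<b$ and $z\in\Dom(\phi)$. We shall use the following facts \cite[Theorem 3.5]{MS1}: $\phi\circ u$ is finite and nonincreasing on $(0,\infty)$, and any two solutions satisfy $d(u(t),v(t))\le e^{-\lambda t}d(u(0),v(0))$. If a solution starts from every point of $\ov{\Dom(\phi)}$, we say that $\phi$ \emph{generates an $\EVI_\lambda$ flow} $(S_t)_{t\ge0}$.

We work under one of two assumptions. Each of them concerns the functionals one at a time.
\begin{itemize}
\item[$(R)$] There are $\kappa,h_*>0$ and maps $J^i_h:X\to\Dom(\phi^i)$, for $0<h\le h_*$ and $1\le i\le N$, such that for all $x\in X$ and $z\in\Dom(\phi^i)$,
\begin{equation}\label{eq:DEVI}
 (1+\lambda_ih)d^2(J_h^ix,z)-d^2(x,z)+\kappa d^2(J^i_hx,x)\le 2h\big(\phi^i(z)-\phi^i(J_h^ix)\big).
\end{equation}
\item[$(S)$] Each $\phi^i$ generates an $\EVI_{\lambda_i}$ flow $(S^i_t)_{t\ge0}$, and there is a $1$-Lipschitz retraction $P^i:X\to\ov{\Dom(\phi^i)}$ such that $d(P^ix,z)<d(x,z)$ for all $x\notin\ov{\Dom(\phi^i)}$ and $z\in\Dom(\phi^i)$.
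\end{itemize}
For $\kappa=1$ and $\lambda_i=0$, \eqref{eq:DEVI} is the inequality in $(A_1)$. Inequalities with other values of $\kappa$ occur in \cite{KM,OP}. If $\Dom(\phi^i)$ is dense, the second part of $(S)$ holds with $P^i=I$.

We set $U^i_h:=J^i_h$ under $(R)$ and $U_h^i:=S^i_hP^i$ under $(S)$, and
\[
 K_h:=U_h^N\cdots U_h^1 .
\]
A \emph{discretisation} is a sequence $\h=(h_k)_{k\ge1}$ of positive numbers with divergent sum. We write $|\h|:=\sup_kh_k$, $t_0:=0$ and $t_k:=h_1+\dots+h_k$. The \emph{splitting scheme} starting from $x\in X$ is the step function
\[
 u_{\h,x}(t):=K_{h_{k-1}}\cdots K_{h_1}x,\qquad t\in[t_{k-1},t_k),
\]
which equals $x$ on $[0,t_1)$. Our main result is the following.

\begin{theorem}\label{thm:R}
Assume $(R)$. Then $\phi$ generates an $\EVI_\lambda$ flow $(S_t)_{t\ge0}$. If $(x_n)$ is any sequence in $X$ converging to a point $x\in\ov{\Dom(\phi)}$, and $(\h^n)$ is any sequence of discretisations with $|\h^n|\to0$, then
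\[
 u_{\h^n,x_n}(t)\to S_tx\qquad\text{locally uniformly in }t\ge0 .
\]
The intermediate points of the scheme converge in the same way.
\end{theorem}

In \cite{CM} the resolvents are defined only on $\ov{\Dom(\phi^i)}$. This case reduces to Theorem \ref{thm:R}.

\begin{corollary}\label{cor:CM}
Let $N=2$ and $\lambda_1=\lambda_2=0$. Assume that for all $h>0$:
\begin{itemize}
\item[$(A_1)$] there are maps $J^i_h:\ov{\Dom(\phi^i)}\to\Dom(\phi^i)$ satisfying \eqref{eq:DEVI} with $\kappa=1$;
\item[$(A_2)$] $J^1_h\big(\ov{\Dom(\phi^1)}\cap\Dom(\phi^2)\big)\subseteq\ov{\Dom(\phi^2)}$ and $J^2_h\big(\Dom(\phi^1)\cap\ov{\Dom(\phi^2)}\big)\subseteq\Dom(\phi^1)$.
\end{itemize}
Then the conclusion of Theorem \ref{thm:R} holds for all convergent sequences $(x_n)$ in $\ov{\Dom(\phi)}$.
\end{corollary}

Thus $(A_3)$, and both boundedness conditions on the initial data, can be deleted from \cite[Theorem 1.1]{CM}. (There the $k$-th step is given duration $2h_k$; with that clock the limit is $S_{t/2}x$.)

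For semigroups no assumption on resolvents is needed.

\begin{theorem}\label{thm:S}
Assume $(S)$. Then the conclusion of Theorem \ref{thm:R} holds for discretisations with constant step. In particular, for $x\in\ov{\Dom(\phi)}$,
\[
 S_tx=\lim_{n\to\infty}\big(S^N_{t/n}P^N\cdots S^1_{t/n}P^1\big)^nx .
\]
\end{theorem}

Consequently, a finite sum of densely defined generators of EVI flows is again a generator, unless it is identically $+\infty$.

\begin{remark}
One cannot allow $\kappa=0$ in $(R)$, or drop the strict inequality from $(S)$. On $X=\R$, let $\phi^1(x)=-x$ for $x\ge0$, let $\phi^2(x)=0$ for $x\le0$, and let both be $+\infty$ elsewhere. The maps $U^1_hx=|x|+h$ and $U_h^2x=-|x|$ satisfy \eqref{eq:DEVI} with $\kappa=\lambda_i=0$. They also equal $S^i_hP^i$ for the $1$-Lipschitz retractions $P^1x=|x|$ and $P^2x=-|x|$. Yet $(K_{t/n})^n0=-t$, while $\Dom(\phi)=\{0\}$. The condition $x\in\ov{\Dom(\phi)}$ cannot be dropped either: alternating projections in a Hilbert space need not converge in norm \cite{Hun}.
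\end{remark}

\begin{remark}
The argument of \cite{CM} yields a rate of convergence under $(A_3)$. Our proof yields none. In Theorem \ref{thm:S} we do not treat variable steps.
\end{remark}

Let us describe the proof. Without $(A_3)$, a scheme satisfies an approximate EVI against the points of a much finer scheme, but we have no such inequality in the other direction. So two schemes cannot be compared by adding their inequalities. We pass instead to an ultrapower of $X$, equipped with a relaxation $\psi$ of $\phi$. There, a point which almost realises the slope of $\psi$ satisfies an approximate EVI against \emph{all} nearby and distant points alike, which supplies the missing direction. Ekeland's argument \cite{Eke} in space-time then shows that the schemes form a Cauchy sequence.

Ultrapowers were used for product formulas in Hadamard spaces by Stojkovi\'c \cite{Sto}. The comparison of steepest descent with EVI solutions, combined with Ekeland's principle, is an idea of Muratori and Savar\'e \cite{MS1}. In \cite{MS2} they construct limits of EVI flows under a hypothesis on the convergence of slopes. Here the corresponding property is a consequence of the ultrapower construction (Lemma \ref{lem:transfer}).

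Section \ref{sec:proofs} contains the proofs. In Section \ref{sec:appl} we apply the results in Wasserstein spaces, where in particular the bound on the Hessian of the potential disappears.

\section{Proof of Theorems \ref{thm:R} and \ref{thm:S} and of Corollary \ref{cor:CM}}\label{sec:proofs}

The letter $C$ denotes a constant which may change from line to line, and $\ov B(p,R)$ is the closed ball.

\subsection*{A convergence criterion}

In this subsection $(Y,d)$ is a complete metric space, $o\in Y$, $\alpha\ge0$, and $\psi:Y\to\R\cup\{+\infty\}$ is lsc with $\psi\ge-C(1+d^2(\cdot,o))$. The slope at $p\in\Dom(\psi)$ is
\[
 |\partial\psi|(p):=\limsup_{z\to p}\frac{(\psi(p)-\psi(z))^+}{d(p,z)},
\]
and it is $0$ at isolated points.

An \emph{approximate flow} on $[0,T]$ starting at $x\in Y$ is a sequence of step functions $u_n:[0,T]\to Y$ and $E_n:[0,T]\to\R$ such that $u_n(0)\to x$, the $u_n$ are uniformly bounded, the $E_n$ are uniformly bounded below, and the following hold as $n\to\infty$.
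\begin{itemize}
\item[$(F_1)$] For each $z\in\Dom(\psi)$, uniformly in $0\le a\le b\le T$,
\[
 d^2(u_n(b),z)-d^2(u_n(a),z)\le\int_a^b\big(\alpha d^2(u_n,z)+2\psi(z)-2E_n\big)\,dt+o(1).
\]
\item[$(F_2)$] Let $f=H(d(\cdot,p),d(\cdot,q))$, where $p,q\in Y$ and $H:\R^2\to\R$ is continuous. If $f\le\psi$ on $\ov B(p,R)$, then
\[
 f(u_n(t))\le E_n(t)+o(1),
\]
uniformly over those $t$ for which $d(u_n(t),p)<R$.
\end{itemize}
By $(F_1)$ there is a constant $C$, depending only on the approximate flow, such that for each $z\in\Dom(\psi)$, uniformly in $a\le b$,
\begin{equation}\label{eq:crude}
 d^2(u_n(b),z)\le d^2(u_n(a),z)+C\big(1+d^2(z,o)+\psi(z)^+\big)(b-a)+o(1).
\end{equation}

\begin{proposition}\label{prop:criterion}
Suppose that an approximate flow on $[0,1]$ starts at each point of $\Dom(\psi)$. Let $(u_n,E_n)$ be any approximate flow on $[0,T]$ starting at a point $x\in\ov{\Dom(\psi)}$. Then $u_n$ converges uniformly to a continuous curve $u$, and $u(t)\in\Dom(\psi)$ for a.e.\ $t$.
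\end{proposition}

The next three lemmas are proved under the hypotheses of this proposition. In all of them we fix $p\in\Dom(\psi)$ with $L:=|\partial\psi|(p)<\infty$, and an approximate flow $(v_n,F_n)$ starting at $p$.

\begin{lemma}[Short-time estimate]\label{lem:short}
For each $\ell>L$ there is $\tau_0>0$ such that, for $0<\tau\le\tau_0$ and $z\in\Dom(\psi)$,
\[
 \limsup_{n\to\infty}d^2(v_n(\tau),z)\le d^2(p,z)+2\tau\big(\psi(z)-\psi(p)\big)+\ell^2\tau^2+\alpha\tau\big(d(p,z)+\ell\tau\big)^2 .
\]
\end{lemma}

\begin{proof}
Take $m\in(L,\ell)$ and $R>0$ such that $\psi\ge\psi(p)-m\,d(\cdot,p)$ on $\ov B(p,R)$ and $\alpha R\le2(\ell-m)$. Put $\rho_n(t):=d(v_n(t),p)$. By \eqref{eq:crude} there is $\tau_0>0$ such that $\rho_n<R$ on $[0,\tau_0]$ for large $n$. On this interval $(F_2)$ gives
\[
 F_n\ge\psi(p)-m\rho_n-o(1).
\]
Inserting this in $(F_1)$ with $z=p$, we find $\eps_n>0$ tending to $0$ such that
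\[
 \rho_n^2(t)\le w_n(t):=\eps_n^2+2\ell\int_0^t\rho_n(s)\,ds .
\]
Since $w_n'\le2\ell\sqrt{w_n}$ a.e., we get $\rho_n(t)\le\eps_n+\ell t$. Hence $F_n(t)\ge\psi(p)-\ell^2t-o(1)$ and $d(v_n(t),z)\le d(p,z)+\ell t+o(1)$. Now apply $(F_1)$ on $[0,\tau]$.
\end{proof}

If $L>0$, choose points $q_k\ne p$ converging to $p$ along which the slope is attained, and put $\tau_k:=d(p,q_k)/L$. If $L=0$, put $q_k:=p$ and $\tau_k:=1/k$. In both cases $\tau_k\to0$, and we may assume that
\begin{equation}\label{eq:qk}
 d(p,q_k)=L\tau_k,\qquad \psi(q_k)\le\psi(p),\qquad\psi(q_k)=\psi(p)-L^2\tau_k+o(\tau_k).
\end{equation}

\begin{lemma}[Steepest descent satisfies the EVI]\label{lem:descent}
For each $R>0$ there are $\eps_k\to0$ such that, for all large $k$ and all $z\in\ov B(p,R)$,
\[
 d^2(q_k,z)\le(1+\alpha\tau_k)d^2(p,z)+2\tau_k\big(\psi(z)-\psi(p)\big)+\eps_k\tau_k .
\]
\end{lemma}

\begin{proof}
Let $\sigma_k:=\limsup_nd(v_n(\tau_k),q_k)$. Lemma \ref{lem:short} with $z=q_k$, together with \eqref{eq:qk}, gives
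\[
 \limsup_{k\to\infty}\frac{\sigma_k^2}{\tau_k^2}\le L^2-2L^2+\ell^2\qquad\text{for every }\ell>L .
\]
Thus $\sigma_k=o(\tau_k)$. For any $v\in Y$ we have $d^2(q_k,z)\le d^2(v,z)+2d(q_k,z)d(q_k,v)$. Therefore
\[
 d^2(q_k,z)\le\limsup_{n\to\infty}d^2(v_n(\tau_k),z)+2(R+L\tau_k)\sigma_k ,
\]
and Lemma \ref{lem:short} with $\ell=L+1$ completes the proof.
\end{proof}

For the approximate flow $(u_n,E_n)$ of Proposition \ref{prop:criterion} we define
\[
 G(t,z):=\limsup_{n\to\infty}d^2(u_n(t),z).
\]
Note that $\sqrt{G(t,\cdot)}$ is $1$-Lipschitz.

\begin{lemma}[Comparison]\label{lem:comparison}
For each $t\in[0,T)$ we have, as $k\to\infty$,
\[
 G(t+\tau_k,q_k)\le(1+2\alpha\tau_k)G(t,p)+o(\tau_k).
\]
\end{lemma}

\begin{proof}
Choose $R$ such that $d(u_n(s),p)<R$ for all $n$ and $s$. Fix a large $k$ and write $\tau=\tau_k$, $q=q_k$. By Lemma \ref{lem:descent}, the function
\[
 f(z):=\psi(p)+\frac{d^2(q,z)-(1+\alpha\tau)d^2(p,z)}{2\tau}-\frac{\eps_k}{2}
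\]
satisfies $f\le\psi$ on $\ov B(p,R)$. Choose $s_n\in[t,t+\tau]$ with $\tau E_n(s_n)\le\int_t^{t+\tau}E_n$. Let $M_n$ be the supremum of $d^2(u_n(s),p)$ and $d^2(u_n(s),q)$ over $s\in[t,t+\tau]$.

We apply $(F_1)$ with $z=p$ before time $s_n$, then $(F_2)$ at time $s_n$, and then $(F_1)$ with $z=q$. Since $\psi(q)\le\psi(p)$, up to errors $o(1)$ as $n\to\infty$ this gives
\begin{align*}
 d^2(u_n(s_n),p)-d^2(u_n(t),p)&\le\int_t^{s_n}\big(\alpha M_n+2\psi(p)-2E_n\big)\,ds,\\
 d^2(u_n(s_n),q)-d^2(u_n(s_n),p)&\le\tau\big(\alpha M_n+2E_n(s_n)-2\psi(p)+\eps_k\big),\\
 d^2(u_n(t+\tau),q)-d^2(u_n(s_n),q)&\le\int_{s_n}^{t+\tau}\big(\alpha M_n+2\psi(p)-2E_n\big)\,ds.
\end{align*}
When we add these inequalities, $\psi(p)$ cancels and the terms containing $E_n$ have a nonpositive sum. Hence
\[
 d^2(u_n(t+\tau),q)\le d^2(u_n(t),p)+2\alpha\tau M_n+\eps_k\tau+o(1).
\]
By \eqref{eq:crude} with $z=p$ and by \eqref{eq:qk}, $M_n\le d^2(u_n(t),p)+C\tau+o(1)$, where $C$ does not depend on $k$. Let $n\to\infty$.
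\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
\emph{Step 1: pointwise convergence.} Since approximate flows can be restricted to shorter intervals, it suffices to show that $(u_n(T))$ is a Cauchy sequence. This follows if $\inf_zG(T,z)=0$.

Fix $w\in\Dom(\psi)$. For $\eta\in(0,1]$ define on $[0,T]\times\Dom(\psi)$
\[
 \Psi(t,z):=e^{-2\alpha t}G(t,z)+\eta\psi(z)-\eta t .
\]
The $u_n$ are uniformly bounded, so $\psi(z)\ge-C(1+G(t,z))$. For all sufficiently small $\eta$ we thus have
\begin{equation}\label{eq:coercive}
 \Psi(t,z)\ge\tfrac12e^{-2\alpha T}G(t,z)-C\eta,
\end{equation}
with $C$ independent of $\eta$. Fix such an $\eta$. There is $M$ such that $G\le M$ wherever $\Psi\le\Psi(0,w)$. Put
\[
 L_0:=\frac{2\sqrt M+1}{\eta},\qquad\theta:=\frac{\eta}{2(L_0+1)}\le 1,
\]
and define a partial order by
\[
 (t,p)\preceq(s,q)\iff t\le s\ \text{ and }\ \Psi(s,q)+\theta\big(d(p,q)+s-t\big)\le\Psi(t,p).
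\]

There is a maximal element $(t,p)\succeq(0,w)$. Indeed, start from $(s_0,p_0):=(0,w)$, and choose $(s_{j+1},p_{j+1})$ so as to minimise $\Psi$, up to $2^{-j}$, among the successors of $(s_j,p_j)$. As $\Psi$ is bounded below, this sequence converges to some $(t,p)$, with $s_j\le t$. The values $\psi(p_j)$ are bounded above, so $p\in\Dom(\psi)$. By \eqref{eq:crude}, $G(t,p)\le G(s_j,p)+C(t-s_j)$. Together with the Lipschitz property of $\sqrt G$ and the lower semicontinuity of $\psi$, this gives $\Psi(t,p)\le\lim_j\Psi(s_j,p_j)$. Hence $(t,p)$ succeeds every $(s_j,p_j)$. Any successor $(s,q)$ of $(t,p)$ then satisfies $\Psi(s,q)\ge\lim_j\Psi(s_j,p_j)\ge\Psi(t,p)$, and so equals $(t,p)$.

By maximality, for $z\in\Dom(\psi)\setminus\{p\}$,
\[
 \eta\big(\psi(p)-\psi(z)\big)\le|G(t,z)-G(t,p)|+\theta d(p,z)\le\big(2\sqrt M+d(p,z)+1\big)d(p,z).
\]
Thus $L=|\partial\psi|(p)\le L_0$. Suppose that $t<T$. Lemma \ref{lem:comparison}, \eqref{eq:qk} and the inequality $e^{-2\alpha\tau}(1+2\alpha\tau)\le1$ give
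\[
 \Psi(t+\tau_k,q_k)+\theta\big(d(p,q_k)+\tau_k\big)\le\Psi(t,p)-\eta\tau_k+\tfrac12\eta\tau_k+o(\tau_k).
\]
For large $k$ this contradicts maximality. Therefore $t=T$, and \eqref{eq:coercive} yields
\[
 \tfrac12e^{-2\alpha T}\inf_zG(T,z)\le\Psi(0,w)+C\eta=d^2(x,w)+\eta\psi(w)+C\eta .
\]
Let $\eta\to0$ and then $w\to x$.

\emph{Step 2: uniformity.} Let $u$ be the pointwise limit and $E:=\liminf_nE_n$. By $(F_1)$ the integrals $\int_0^TE_n$ are bounded, so $E$ is integrable by Fatou's lemma. If $c<\psi(u(t))$, then $c\le\psi$ on a ball around $u(t)$, and $(F_2)$ with $f=c$ gives $c\le E(t)$. Thus $\psi(u(t))\le E(t)$, which is finite a.e.

Let $t\in(0,T]$ and $0<\delta<t/2$. Choose $a\in[t-2\delta,t-\delta]$ with $\delta E^+(a)\le\int_{t-2\delta}^{t-\delta}E^+$. By \eqref{eq:crude} with $z=u(a)$,
\[
 \limsup_{n\to\infty}\ \sup_{|b-t|\le\delta}d^2(u_n(b),u(a))\le C\Big(\delta+\int_{t-2\delta}^{t-\delta}E^+\Big),
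\]
and the right-hand side tends to $0$ with $\delta$. For $t=0$ we use instead \eqref{eq:crude} with $a=0$ and $z\in\Dom(\psi)$ close to $x$. So, given $\eps>0$, every $t\in[0,T]$ has a neighbourhood on which $u_n$ for all large $n$, and hence also $u$, take values in one closed ball of radius $\eps$. This proves continuity and, by compactness of $[0,T]$, uniform convergence.
\end{proof}

\subsection*{Estimates for the splitting scheme}

We return to $X$, assume $(R)$ or $(S)$, and fix $o\in\Dom(\phi)$. For $0\le s\le h$ put $U^i_{h,s}:=J^i_h$ under $(R)$ and $U^i_{h,s}:=S^i_sP^i$ under $(S)$. In both cases, for $p\in X$ and $z\in\Dom(\phi^i)$,
\begin{equation}\label{eq:onestep}
 d^2(U^i_hp,z)-d^2(p,z)+\lambda_i\int_0^hd^2(U^i_{h,s}p,z)\,ds\le2h\big(\phi^i(z)-\phi^i(U^i_hp)\big).
\end{equation}
Under $(S)$ this follows from \eqref{eq:EVI}, the monotonicity of the energy, and $d(P^ip,z)\le d(p,z)$.

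\begin{lemma}[A priori estimates]\label{lem:apriori}
We have $\phi^i\ge-C(1+d^2(\cdot,o))$, and there is $h_0\in(0,1]$ such that the following hold for $h\le h_0$ and $|\h|\le h_0$.
\begin{itemize}
\item[(a)] Up to any fixed time, the scheme $u_{\h,x}$ and its intermediate points (including those of the form $U^i_{h_k,s}p$) stay in a bounded set, uniformly in $\h$ and in $x$ from a bounded set.
\item[(b)] $\phi^i(U^i_hp)\le C/h$, uniformly for $p$ in a bounded set.
\item[(c)] If $p_n\to p\in\ov{\Dom(\phi^i)}$ and $0\le s_n\le h_n\to0$, then $U^i_{h_n,s_n}p_n\to p$.
\end{itemize}
\end{lemma}

\begin{proof}
The lower bound is \eqref{eq:onestep} for $p=o$ and one fixed $h$. Let $z\in\Dom(\phi^i)$ and put
\[
 A:=1+d^2(z,o)+\phi^i(z)^+,\qquad g(s):=d^2(U^i_{h,s}p,z).
\]
The lower bound gives $-\phi^i(y)\le C(A+d^2(y,z))$ for all $y$. Under $(R)$ the function $g$ is constant and $g\le d^2(p,z)+Ch(A+g)$. Under $(S)$, \eqref{eq:EVI} gives $g(s)\le d^2(p,z)+C\int_0^s(A+g)$. By rearranging, or by Gronwall's lemma, we obtain for small $h$
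\begin{equation}\label{eq:growth}
 d^2(U^i_{h,s}p,z)\le(1+Ch)d^2(p,z)+ChA .
\end{equation}
Iterating this with $z=o$ proves (a). Then (b) follows from \eqref{eq:onestep} with $z=o$. Taking $z$ close to $p$ in \eqref{eq:growth} proves (c).
\end{proof}

Put $\alpha:=2\sum_i|\lambda_i|$. Under $(R)$ we decrease $h_0$ so that $2N\alpha h_0\le\kappa$. The \emph{$h$-chain} of $p\in X$ is given by $p^0:=p$ and $p^i:=U^i_hp^{i-1}$, so that $p^N=K_hp$. For $0<h,\delta\le h_0$ we define a discrete energy $e_h$ and a relaxed energy $\phi_\delta$. Under $(R)$,
\[
 e_h(p):=\sum_{i=1}^N\Big(\phi^i(p^i)+\frac{\kappa}{4h}d^2(p^i,p^{i-1})\Big),\qquad
 \phi_\delta(z):=\sum_{i=1}^N\ \inf_{\ov B(z,\delta)}\phi^i .
\]
Under $(S)$, with $\inf\varnothing=+\infty$,
\[
 e_h(p):=\sum_{i=1}^N\phi^i(p^i),\qquad
 \phi_\delta(z):=\inf\big\{e_r(y):0<r\le\delta,\ \ y,K_ry\in\ov B(z,\delta)\big\}.
\]
In both cases $e_h$ and $\phi_\delta$ are bounded below by $-C(1+d^2(\cdot,o))$, uniformly in $h$ and $\delta$, by \eqref{eq:growth}. Moreover,
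\begin{equation}\label{eq:monotone}
 \phi_\delta(z)\le\phi_{\delta'}(z')\qquad\text{whenever }\delta'+d(z,z')\le\delta .
\end{equation}

\begin{lemma}\label{lem:relax}
For all $z\in X$ we have $\sup_\delta\phi_\delta(z)=\phi(z)$.
\end{lemma}

\begin{proof}
Under $(R)$ this is lower semicontinuity. Assume $(S)$. If $z\in\Dom(\phi)$, the $r$-chain of $z$ tends to $z$ as $r\to0$, by Lemma \ref{lem:apriori}(c). Summing \eqref{eq:onestep} along it, with test point $z$, gives $2re_r(z)\le2r\phi(z)+o(r)$. Hence $\phi_\delta(z)\le\phi(z)$.

Conversely, suppose that $\sup_\delta\phi_\delta(z)<c<\infty$. There are $r_n\to0$ and $y_n\to z$ with $K_{r_n}y_n\to z$ and $e_{r_n}(y_n)<c$. Since $U^i_r=U^i_rP^i$, Lemma \ref{lem:apriori}(c) shows that the $r_n$-chains of $y_n$ converge to the points $z^0:=z$, $z^i:=P^iz^{i-1}$. In particular $z^N=z$. The numbers $d(z^i,o)$ are nonincreasing in $i$, and therefore all equal. The strict inequality in $(S)$ forces $z^{i-1}\in\ov{\Dom(\phi^i)}$, so $z^i=z$ for every $i$. Lower semicontinuity now gives $\phi(z)\le c$.
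\end{proof}

\begin{lemma}[Discrete EVI for the relaxed energy]\label{lem:DEVI}
Let $B\subseteq X$ be bounded and $c_0\in\R$. There is $C$ such that, for $0<\delta\le h\le h_0$ and $p,z\in B$ with $\phi_\delta(z)\le c_0$,
\[
 d^2(K_hp,z)\le(1+\alpha h)d^2(p,z)+2h\big(\phi_\delta(z)-e_h(p)\big)+C\Big(h^2+\frac\delta h\Big).
\]
\end{lemma}

\begin{proof}
It suffices to prove this with $\phi_\delta(z)$ replaced by an arbitrary $c\in(\phi_\delta(z),c_0+1]$. Let $(p^i)$ be the $h$-chain of $p$. All points below lie in a bounded set depending only on $B$.

Under $(R)$, choose $z^i\in\ov B(z,\delta)$ with $\sum_i\phi^i(z^i)<c$. Apply \eqref{eq:DEVI} to $p^{i-1}$ with test point $z^i$, replace $z^i$ by $z$ in the distances, and sum. With $\Sigma:=\sum_id^2(p^i,p^{i-1})$ we get
\[
 d^2(K_hp,z)-d^2(p,z)+\kappa\Sigma\le2h\Big(c-\sum_i\phi^i(p^i)\Big)+\frac{\alpha h}{2}\max_id^2(p^i,z)+C\delta .
\]
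Since $d^2(p^i,z)\le2d^2(p,z)+2N\Sigma$ and $N\alpha h\le\kappa/2$, the claim follows.

Under $(S)$, choose $r\le\delta$ and an $r$-chain $(z^i)$ with $z^0,z^N\in\ov B(z,\delta)$ and $\sum_i\phi^i(z^i)<c$. Then $|\phi^i(z^i)|\le C$ for each $i$. Put $a_i:=d^2(p^i,z^i)$ and $g_i(s):=d^2(S^i_sP^ip^{i-1},z^i)$. The contraction estimate gives
\[
 g_i(r)\le e^{-2\lambda_ir}a_{i-1}\le a_{i-1}+C\delta .
\]
By \eqref{eq:EVI}, $g_i(s)\le a_{i-1}+Ch$ for $r\le s\le h$. As $g_i(h)=a_i$, induction gives $g_i(s)\le a_0+Ch$ on the same interval. Using \eqref{eq:EVI} on $[r,h]$ once more, and the monotonicity of the energy, we obtain
\[
 a_i\le a_{i-1}+C\delta+|\lambda_i|h(a_0+Ch)+2(h-r)\big(\phi^i(z^i)-\phi^i(p^i)\big).
\]
By Lemma \ref{lem:apriori}(b), replacing $h-r$ by $h$ costs at most $C\delta/h$. Sum over $i$, and replace $z^0$ and $z^N$ by $z$ in $a_0$ and $a_N$, at a cost $C\delta$.
\end{proof}

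\subsection*{Passage to an ultrapower}

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. ``Almost all $j$'' means all $j$ in some set belonging to $\omega$. Let $Y$ be the space of bounded sequences in $X$ with the distance
\[
 d([p_j],[q_j]):=\lim_\omega d(p_j,q_j),
\]
where sequences at distance zero are identified. It is a complete metric space \cite[Lemma I.5.53]{BH}. The constant sequences form an isometric, and hence closed, copy of $X$. Define
\[
 \psi([z_j]):=\sup_{0<\delta\le h_0}\ \lim_\omega\phi_\delta(z_j).
\]
If $d([z_j],z')<\delta/2$, then \eqref{eq:monotone} gives $\lim_\omega\phi_\delta(z_j)\le\psi(z')$, for any choice of representatives. Thus $\psi$ is well defined and lsc. It satisfies $\psi\ge-C(1+d^2(\cdot,o))$, and $\psi=\phi$ on $X$ by Lemma \ref{lem:relax}.

The reason for working in $Y$ is that lower bounds for $\psi$ pass uniformly to $\phi_\delta$.

\begin{lemma}\label{lem:transfer}
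Let $p=[p_j]$, $q=[q_j]$, $H$ and $f$ be as in $(F_2)$, with $f\le\psi$ on the ball $\ov B(p,R)$ of $Y$. Put $f_j:=H(d(\cdot,p_j),d(\cdot,q_j))$. For every $\eps>0$ there is $\delta\in(0,h_0]$ such that, for almost all $j$,
\[
 f_j\le\phi_\delta+\eps\qquad\text{on the ball }\ov B(p_j,R)\text{ of }X .
\]
\end{lemma}

\begin{proof}
Otherwise each of the sets
\[
 A_k:=\big\{j\ge k:\ f_j(y)>\phi_{h_0/k}(y)+\eps\text{ for some }y\in\ov B(p_j,R)\big\}
\]
belongs to $\omega$. These sets decrease and have empty intersection. For $j\in A_k\setminus A_{k+1}$ let $z_j$ be such a point $y$, and put $z_j:=p_j$ for $j\notin A_1$. Since $\phi_\delta$ increases as $\delta$ decreases, $f_j(z_j)>\phi_{h_0/k}(z_j)+\eps$ for every $k$ and every $j\in A_k$. So $z:=[z_j]$ lies in $\ov B(p,R)$ and satisfies $f(z)\ge\psi(z)+\eps$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:scheme}
Let $x_n=[x_{n,j}]$ converge in $Y$ to a point $x\in\ov{\Dom(\psi)}$, where all the $x_{n,j}$ lie in one bounded subset of $X$. Let $\h^n$ be discretisations with $h_0\ge|\h^n|\to0$, having constant step in case $(S)$. Put $u_{n,j}:=u_{\h^n,x_{n,j}}$. For $t$ in the $k$-th interval of $\h^n$ define
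\[
 u_n(t):=[u_{n,j}(t)],\qquad E_n(t):=\min\Big\{\lim_\omega e_{h^n_k}(u_{n,j}(t)),\ |\h^n|^{-1/2}\Big\}.
\]
Then $(u_n,E_n)$ is an approximate flow in $Y$ starting at $x$, on every interval $[0,T]$.
\end{proposition}

\begin{proof}
The uniform bounds follow from Lemma \ref{lem:apriori}. We drop the index $n$ from $h_k$ and $t_k$.

Let $z=[z_j]\in\Dom(\psi)$. Apply Lemma \ref{lem:DEVI} to $u_{n,j}(t_{k-1})$ and $z_j$, with $c_0=\psi(z)+1$. Take the limit along $\omega$, and then let $\delta\to0$. For $t_{k-1}\le T$ this gives
\begin{equation}\label{eq:Ystep}
 d^2(u_n(t_k),z)-d^2(u_n(t_{k-1}),z)\le\int_{t_{k-1}}^{t_k}\big(\alpha d^2(u_n,z)+2\psi(z)-2E_n\big)\,dt+Ch_k^2 .
\end{equation}
Summation proves $(F_1)$ when $a$ and $b$ are grid points. In general, move $a$ and $b$ to the preceding grid points. This does not change $u_n(a)$ or $u_n(b)$. It changes the integral by $O(|\h^n|^{1/2})$, since the integrand is $O(|\h^n|^{-1/2})$.

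To prove $(F_2)$, let $f,p,q,R$ be as there. Let $\eps>0$, take $\delta$ from Lemma \ref{lem:transfer}, and fix a real number $c$ larger than the supremum of $f$ on $\ov B(p,R)$. We claim that for all large $n$, and all $t\le T$ with $E_n(t)<c$,
\begin{equation}\label{eq:lower}
 \phi_\delta(u_{n,j}(t))\le e_{h_k}(u_{n,j}(t))\qquad\text{for almost all }j,
\end{equation}
where $t\in[t_{k-1},t_k)$. We may assume that $|\h^n|^{-1/2}>c$. Then the truncation in $E_n(t)$ is inactive, and $e_{h_k}(u_{n,j}(t))<c$ for almost all $j$.

Under $(R)$, this bound implies that the $h_k$-chain of $u_{n,j}(t)$ has diameter at most $C|\h^n|^{1/2}$. For large $n$ this is less than $\delta$, and \eqref{eq:lower} follows.

Under $(S)$, write $h=|\h^n|$. The map $K_h$ is $e^{-\lambda h}$-Lipschitz, so it acts on $Y$, and
\[
 d\big(K_hu_n(t),u_n(t)\big)\le e^{|\lambda|T}d(K_hx_n,x_n),\qquad t\le T .
\]
For $z\in\Dom(\psi)$, \eqref{eq:Ystep} with $k=1$ gives $\limsup_nd(K_hx_n,x_n)\le2d(x,z)$, which can be made arbitrarily small. Hence, for large $n$ and almost all $j$, the pair $r=h$, $y=u_{n,j}(t)$ is admissible in the definition of $\phi_\delta(u_{n,j}(t))$. This proves \eqref{eq:lower}.

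Now let $n$ be large and $d(u_n(t),p)<R$. If $E_n(t)\ge c$, then $f(u_n(t))\le E_n(t)$. Otherwise Lemma \ref{lem:transfer} and \eqref{eq:lower} give $f_j(u_{n,j}(t))\le e_{h_k}(u_{n,j}(t))+\eps$ for almost all $j$, and so $f(u_n(t))\le E_n(t)+\eps$.
\end{proof}

\subsection*{Conclusion of the proofs}

\begin{proof}[Proof of Theorems \ref{thm:R} and \ref{thm:S}]
Apply Proposition \ref{prop:scheme} with $x_n=p\in\Dom(\psi)$ and constant steps $h_0/n$. This shows that $(Y,\psi)$ satisfies the hypothesis of Proposition \ref{prop:criterion}.

Now let $x_n\to x$ and $\h^n$ be as in the theorems, and regard each $x_n$ as a constant sequence. Since $x\in\ov{\Dom(\phi)}\subseteq\ov{\Dom(\psi)}$, the two propositions show that $u_n:=u_{\h^n,x_n}$ converges locally uniformly to a continuous curve $u$ with $u(0)=x$. It takes values in the closed subset $X$ of $Y$, where $\psi=\phi$. So $u(t)\in\Dom(\phi)$ for a.e.\ $t$, and $u(t)\in\ov{\Dom(\phi)}$ for all $t$.

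For $t\in[t_{k-1},t_k)$ let $u^0_n(t),\dots,u_n^N(t)$ be the $h_k$-chain of $u_n(t)$. Apply Lemma \ref{lem:apriori}(c) along convergent sequences of times, by induction on $i$. It shows that $u^i_n(t)$ and $U^i_{h_k,s}u_n^{i-1}(t)$ converge to $u(t)$, locally uniformly in $t$ and uniformly in $s\in[0,h_k]$.

Let $z\in\Dom(\phi)$ and $0\le a<b$. Let $a_n$ and $b_n$ be the last grid points not exceeding $a$ and $b$. Summing \eqref{eq:onestep} over $i$ and over the steps between $a_n$ and $b_n$, we get
\begin{multline*}
 d^2(u_n(b),z)-d^2(u_n(a),z)+\int_{a_n}^{b_n}\Big(\lambda d^2(u(t),z)+2\sum_{i=1}^N\phi^i(u_n^i(t))\Big)\,dt\\
 \le2(b_n-a_n)\phi(z)+o(1).
\end{multline*}
The integrands are uniformly bounded below. Fatou's lemma and the lower semicontinuity of each $\phi^i$ give $\phi\circ u\in L^1_{\rm loc}([0,\infty))$ and \eqref{eq:EVI}. Thus an $\EVI_\lambda$ solution starts at every $x\in\ov{\Dom(\phi)}$, and by uniqueness $u(t)=S_tx$.
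\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CM}]
It suffices to show that $X_0:=\ov{\Dom(\phi)}$ is invariant under $J^1_h$ and $J^2_h$ for small $h$. Then $(R)$ holds on the complete space $X_0$, which contains $\Dom(\phi)$.

We apply Lemma \ref{lem:apriori} to the single functional $\phi^i$ on the space $\ov{\Dom(\phi^i)}$. It shows that $J:=J^i_h$ is bounded on bounded sets for small $h$, and that $J^i_rp\to p$ as $r\to0$. Adding \eqref{eq:DEVI} for the pairs $(x,Jy)$ and $(y,Jx)$ gives
\[
 2d^2(Jx,Jy)\le d^2(x,Jy)-d^2(y,Jy)+d^2(y,Jx)-d^2(x,Jx),
\]
so $J$ is continuous. It is therefore enough to check that $J^i_hx\in X_0$ for $x\in\Dom(\phi)$. For $i=2$ this is contained in $(A_2)$. For $i=1$, the point $p:=J^1_hx$ lies in $\Dom(\phi^1)\cap\ov{\Dom(\phi^2)}$. Hence $J^2_rp\in\Dom(\phi)$ for all $r>0$, and letting $r\to0$ gives $p\in X_0$.
\end{proof}

\section{Applications}\label{sec:appl}

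\subsection*{The Wasserstein space}

Let $X=\calP_2(\R^d)$, with the $L^2$-Wasserstein distance $W_2$. A functional $\mathcal G$ is \emph{$\lambda$-convex along generalised geodesics based at $\mu$} if the following holds. For all $\nu_0,\nu_1\in\Dom(\mathcal G)$ there is a probability measure $\Gamma$ on $(\R^d)^3$, whose $(x,y)$- and $(x,z)$-marginals are optimal plans from $\mu$ to $\nu_0$ and to $\nu_1$, such that the law $\nu_t$ of $(1-t)y+tz$ satisfies
\[
 \mathcal G(\nu_t)\le(1-t)\mathcal G(\nu_0)+t\mathcal G(\nu_1)-\frac\lambda2t(1-t)\int|y-z|^2\,d\Gamma,\qquad 0\le t\le 1 .
\]
Suppose that $\mathcal G$ is proper and lsc and has this property for a dense set of base points, and that $\lambda h>-1$. Then for every $\mu$ the functional $\mathcal G+\frac1{2h}W_2^2(\mu,\cdot)$ has a unique minimiser, and this minimiser satisfies \eqref{eq:DEVI} with $\kappa=1$. This is \cite[Proposition 3.1, Lemmas 3.8 and 3.9]{CCF}, which extends \cite[Theorem 4.1.2]{AGS}. Theorem \ref{thm:R} therefore gives the following.

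\begin{theorem}\label{thm:W}
For $1\le i\le N$, let $\phi^i$ be lsc on $\calP_2(\R^d)$ and $\lambda_i$-convex along generalised geodesics based at a dense set of measures. Assume that $\Dom(\phi)\ne\varnothing$, and let $J^i_h$ be the resolvents. Then for every $\mu\in\ov{\Dom(\phi)}$ the splitting scheme converges in $W_2$, locally uniformly in time, to the $\EVI_\lambda$ solution for $\phi$ starting at $\mu$.
\end{theorem}

Take as base points the measures with bounded density. By \cite[Propositions 9.3.2, 9.3.5 and 9.3.9]{AGS}, the summands may then be chosen, in any order, among:
\begin{itemize}
\item the entropies $\int\rho\log\rho$ and $\frac1{m-1}\int\rho^m$ with $m>1$;
\item potential energies $\int V\,d\mu$, with $V:\R^d\to\R\cup\{+\infty\}$ proper, lsc and semi-convex;
\item interaction energies $\iint W(x-y)\,d\mu(x)\,d\mu(y)$, with $W:\R^d\to\R$ convex.
\end{itemize}
One may also include the congestion constraint, which is $0$ on $\{\rho\le1\}$ and $+\infty$ elsewhere. Indeed, a probability density satisfies $\rho\le1$ exactly when $\int\rho^m\le1$ for all $m>1$, and generalised geodesics with an absolutely continuous base are unique.

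In particular, the four splitting methods of \cite{CM} for the Fokker--Planck and porous medium equations converge for every lsc semi-convex potential which is finite on some nonempty open set. No smoothness or growth condition is required.

\subsection*{Spaces with curvature bounds}

In a Hadamard space, convex lsc functionals satisfy $(R)$, and they satisfy $(S)$ with the nearest point projections; see \cite{BacBook}. We thus recover the product formulas for resolvents and for semigroups of \cite{KM,Sto,Bac}.

Theorem \ref{thm:S} also applies when \eqref{eq:DEVI} is not available. Let $(M,d,\mathfrak m)$ be an $\mathrm{RCD}(K,\infty)$ space, where $\mathfrak m$ is a probability measure with full support. The relative entropy $\mathrm{Ent}$ is densely defined on $\calP_2(M)$, and it generates an $\EVI_K$ flow, the heat flow $(\mathsf H_t)$ \cite{AGS14}. Let $\mathcal G$ be any densely defined lsc functional on $\calP_2(M)$ which generates an $\EVI_{\lambda'}$ flow $(\mathsf G_t)$, and suppose that $\mathrm{Ent}+\mathcal G\not\equiv+\infty$. Then $\mathrm{Ent}+\mathcal G$ generates an $\EVI_{K+\lambda'}$ flow, which is given on the closure of its domain by
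\[
 S_t\mu=\lim_{n\to\infty}\big(\mathsf H_{t/n}\mathsf G_{t/n}\big)^n\mu .
\]

\end{document}
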